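\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the logarithmic bound on the dimension of supports of solutions to the discrete Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krymskii proved that a nonzero solution to $\Delta u+Vu=0$ in $\Z^d$, over any field and with any potential, has support of dimension at least $\log_2(d)-7$. His theorem covers all supportive sets, a class defined by a purely combinatorial condition.

We give a one-page proof of this theorem, with the better bound $\log_2(d)-3$. We count the points of the set with a suitable weight and show that doubling the radius multiplies the smallest weighted count by at least $d/4$.
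\end{abstract}

\section{Introduction}

Quantitative unique continuation has been central to the study of the Anderson--Bernoulli model since the work of Bourgain and Kenig \cite{BK05} in $\mathbb{R}^d$. Lattice versions of it led to localization near the spectral edge in $\Z^2$ \cite{DS20}, in $\Z^3$ \cite{LZ22} and, recently, in all dimensions \cite{LLZ26}. A basic problem in this area is to determine how sparse the support of a nonzero solution to
\begin{equation}\label{eq:Sch}
\sum_{i=1}^d \bigl(u(x+e_i)+u(x-e_i)\bigr)=\bigl(2d-V(x)\bigr)u(x),\qquad x\in\Z^d,
\end{equation}
can be. Write $\|z\|=\sum_j|z_j|$ and $B_r(x)=\{y\in\Z^d:\|y-x\|\le r\}$. The \emph{discrete dimension} of a nonempty set $X\subset\Z^d$ is
$$\dim X=\limsup_{r\to\infty}\frac{\ln|X\cap B_r(0)|}{\ln r}.$$
It does not depend on the choice of the norm.

The \emph{cross} centered at $y$ consists of $y$ and its $2d$ neighbors $y\pm e_i$.

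\begin{defn}[\cite{K24}]
A set $X\subset\Z^d$ \emph{satisfies the cross condition} if no cross contains exactly one point of $X$. It is \emph{supportive} if, whenever a cross contains exactly one point of $X$, that point is the center of the cross.
\end{defn}

\textbf{Question of Malinnikova} (see \cite{K24}). Is there a nonempty set that satisfies the cross condition and has dimension below $d/2$?

\medskip
Krymskii \cite{K24} answered this for $d\ge9$ with an example of dimension $\log_2(d)+1$. His main theorem says that the example is optimal up to an additive constant: every nonempty supportive set, and hence the support of every nonzero solution to \eqref{eq:Sch}, has dimension at least $\log_2(d)-7$.

Much larger exponents have since been obtained for real and complex solutions. Wang \cite{W26} proved the lower bound $d^2/(2d-1)$ for harmonic functions with $d\ge4$. Building on work of Li \cite{L26}, Liu, Shi and Zhang \cite{LSZ26} proved the lower bound $\lceil d/2\rceil$ for bounded potentials and $d\ge3$. These arguments use algebra in characteristic zero, and Krymskii's example shows that they cannot extend to supportive sets. For such sets we know of no earlier proof besides that of \cite{K24}.

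Our result is a short proof of Krymskii's theorem for all supportive sets, with $3$ in place of $7$. It is given in Section~\ref{sec:main} and relies on nothing outside that section. Section~\ref{sec:ex} recalls the example, which shows that $3$ cannot be replaced by a number smaller than $-1$.

Three ingredients of the proof come from \cite[Section 4]{K24}: walking inside $X$ along a coordinate direction (a form of the cone property used in \cite{LZ22}), working at dyadic scales, and using the norm $\|\cdot\|$ to limit the number of large coordinates of a vector. In \cite{K24} the walks are concatenated, and most of the work goes into bounding how many sequences of directions can lead to the same endpoint. This requires passing to sequences without nearby repetitions and estimating how long two of them must agree. The new ingredient here is the weight \eqref{eq:w}. It replaces that whole analysis by the inequality $(r-a)(r-b)\ge r(r-a-b)$ for $a,b\ge0$.

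\section{Example}\label{sec:ex}

The set in this section and the bound on its dimension are due to Krymskii \cite[Section 2]{K24}. We include a direct verification.

\begin{thm}[Krymskii]\label{thm:ex}
There is a nonempty set in $\Z^d$ that satisfies the cross condition and has dimension at most $\log_2(d)+1$.
\end{thm}

\begin{proof}
Let $E=\{\pm e_1,\dots,\pm e_d\}$, let $X_k$ be the set of sums $\sum_{j=0}^{k-1}2^jv_j$ with digits $v_j\in E$, and let $X=\bigcup_{k\ge1}X_k$. A last digit $v$ can always be replaced by the two digits $-v,v$, so $X_k\subset X_{k+1}$.

Take $x\in X$ and $e\in E$. After one such replacement, the digits of $x$ are not all equal to $e$, so they begin with a block $e,\dots,e,v$ with $v\ne e$ (possibly just $v$). Changing this block to $v,\dots,v,e$ gives the point $x+e-v\in X$. This is a second point of $X$ in the cross centered at $x+e$. Thus $X$ is supportive.

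If $x=\sum_{j=0}^k2^jv_j$ lies in $X_{k+1}\setminus X_k$, then $v_{k-1}\neq-v_k$, so the scalar product of $x$ with $v_k$ exceeds $2^{k-1}$. Hence $|X\cap B_{2^{k-1}}(0)|\le|X_k|\le(2d)^k$, and $\dim X\le\log_2(2d)$.

Finally, $X\cup(X+e_1)$ has the same dimension and is supportive. Each of its points has a neighbor in it, so it satisfies the cross condition.
\end{proof}

\section{Optimality for the Malinnikova question}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X\subset\Z^d$ be supportive. Then for every $x\in X$ and every integer $n\ge0$,
\begin{equation}\label{eq:main}
|X\cap B_{2^{n+1}}(x)|\ge(d/8)^n.
\end{equation}
In particular, every nonempty supportive set has discrete dimension at least $\log_2(d)-3$.
\end{thm}

\begin{rem}
The theorem applies to sets satisfying the cross condition, since they are supportive. It also applies to $\supp u$ whenever $u$ solves \eqref{eq:Sch}, with $u$ and $V$ taking values in any field. Indeed, if the cross centered at $x$ met $\supp u$ only in one neighbor of $x$, then the left side of \eqref{eq:Sch} would be nonzero and the right side would be zero.
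\end{rem}

\subsection{Start of proof}

Throughout, $r$ is a positive integer. Supportiveness is used only in the following lemma.

\begin{lemma}\label{lem:walk}
For every $x\in X$ and $i\in\{1,\dots,d\}$ there is a point $x'\in X$ with $x'_i-x_i\ge r$ and $\|x'-x\|\le2r$.
\end{lemma}

\begin{proof}
The cross centered at $x+e_i$ contains $x$, which is not its center, so it contains another point of $X$. Every point of this cross other than $x$ has $i$th coordinate at least $x_i+1$ and is within distance $2$ of $x$. Repeat this step $r$ times.
\end{proof}

For a real number $t$ put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. Define a weight on $\Z^d$ by
\begin{equation}\label{eq:w}
w_r(z)=\begin{cases}\Bigl(r-\sum_{j=1}^d z_j^-\Bigr)^+,&\|z\|\le2r,\\[4pt] 0,&\|z\|>2r.\end{cases}
\end{equation}

\subsection{The main lemma}

Lemma~\ref{lem:walk} gives $d$ points near $x$, one for each direction, but the balls of radius $2r$ around them may all overlap. The next lemma shows that the weight centered at the $i$th point can be large only where the $i$th coordinate, measured from $x$, is large.

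\begin{lemma}\label{lem:main}
Let $p\in\Z^d$ satisfy $p_i\ge r$ and $\|p\|\le2r$. Then for every $z\in\Z^d$,
$$w_r(z-p)\le\frac{z_i^+}{r}\,w_{2r}(z).$$
\end{lemma}

\begin{proof}
Put $v=z-p$, $a=v_i^-$ and $b=\sum_{j\ne i}v_j^-$. We may assume that $w_r(v)>0$, so that $\|v\|\le2r$ and $w_r(v)=r-a-b>0$. First,
$$z_i=p_i+v_i\ge r-a>0.$$
In particular $z_i^-=0$. Since $\sum_{j\ne i}|p_j|=\|p\|-p_i\le r$, it follows that
$$\sum_{j=1}^d z_j^-\le\sum_{j\ne i}\bigl(|p_j|+v_j^-\bigr)\le r+b.$$
Also $\|z\|\le\|p\|+\|v\|\le4r$, so $w_{2r}(z)\ge r-b>0$. Therefore
\[
z_i^+\,w_{2r}(z)\ge(r-a)(r-b)\ge r(r-a-b)=r\,w_r(v).\qedhere
\]
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

Let $X$ be nonempty and set
$$F(r)=\min_{x\in X}\sum_{y\in X}w_r(y-x).$$
The sums are nonnegative integers, so the minimum exists. The term $y=x$ gives $F(1)\ge1$.

Fix $x\in X$, and let $x^1,\dots,x^d\in X$ be the points given by Lemma~\ref{lem:walk} for $i=1,\dots,d$. Apply Lemma~\ref{lem:main} with $p=x^i-x$ and $z=y-x$, and sum over $i$. For every $y$ we get
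$$\sum_{i=1}^d w_r(y-x^i)\le\frac{\|y-x\|}{r}\,w_{2r}(y-x)\le4\,w_{2r}(y-x),$$
because $w_{2r}(y-x)=0$ when $\|y-x\|>4r$. Summing over $y\in X$ gives $dF(r)\le4\sum_{y\in X}w_{2r}(y-x)$. Since $x\in X$ was arbitrary,
$$F(2r)\ge\frac d4\,F(r),\qquad\text{and hence}\qquad F(2^n)\ge(d/4)^n.$$
The weight $w_{2^n}$ is at most $2^n$ and vanishes outside $B_{2^{n+1}}(0)$. So for every $x\in X$,
$$2^n\,|X\cap B_{2^{n+1}}(x)|\ge F(2^n)\ge(d/4)^n,$$
which is \eqref{eq:main}. Finally, $B_{2^{n+1}}(x)$ lies in the ball of radius $2^{n+1}+\|x\|$ centered at $0$, so
\[
\dim X\ge\lim_{n\to\infty}\frac{n\ln(d/8)}{\ln(2^{n+1}+\|x\|)}=\log_2(d)-3.
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
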